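\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mb}{\overline M}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title{Vanishing theorems and the range of linear syzygies of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano threefold of Picard number one whose anticanonical bundle $L$ is very ample, with curve sections of genus at least $4$ and Clifford index $\gamma-2$. We show that the largest $p$ for which $L^{\otimes m}$ satisfies $N_p$ lies between $\gamma(m-4)-4$ and $\gamma m-3$ for every $m$, and equals $\gamma m-3$ for large $m$. The lower bounds hold for any Picard number if a K3 section has no curves of low degree.
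\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine for how many steps the resolution of a pluri-anticanonically embedded Fano threefold is linear. The results come from vanishing theorems on its K3 sections. We work over $\mathbb C$.

We first recall what is known. A very ample line bundle satisfies $N_0$ if it embeds the variety as a projectively normal one. It satisfies $N_p$ if, in addition, the ideal is generated by quadrics and the next $p-1$ matrices of its minimal resolution are linear.

Let $L$ be a very ample bundle on a K3 surface, or the anticanonical bundle, assumed very ample, of a Fano threefold. Suppose that its curve sections have genus at least $4$. Gallego and Purnaprajna [GP] proved that $L^{\otimes m}$ satisfies $N_{m-1}$, and that it satisfies $N_m$ if the curve sections have Clifford index at least $2$. For K3 surfaces the exact range has since been found, through the work of Voisin [V1], [V2] and Aprodu and Farkas [AF] on Green's conjecture; see [AKL]. On a Fano threefold that work settles only $m=1$, because the curve sections of $L^{\otimes m}$ are not canonical for $m\ge2$. Bruns, Conca and R\"omer [BCR] obtain $N_{m+1}$ for $m\geq2$ when the anticanonical ring is Koszul. For other bounds see [EL1], [BL] and [D]. We replace the coefficient $1$ of $m$ by the Clifford index plus two.

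To state the results, let $X$ be a smooth Fano threefold with $L=-K_X$ very ample. Let $S\in|L|$ be smooth, and let $C$ be a smooth hyperplane section of $S$, of genus $g$. Degrees of curves are taken with respect to $L$. Fix an integer $\gamma$ such that
\begin{equation}\tag{$*$}
\begin{gathered}
g\ge4,\qquad 3\le\gamma\le\Cliff(C)+2,\\
S\text{ contains no smooth rational curve of degree less than }\gamma .
\end{gathered}
\end{equation}
We prove that, for every $m$,
\[
L^{\otimes m}\text{ satisfies }N_p\text{ for }p\le\gamma(m-4)-4
\]
(Theorem 5.2). If moreover $S$ contains no curve of degree at most $\gamma$, then
\[
L^{\otimes m}\text{ satisfies }N_{\gamma m-3}\text{ for all large }m
\]
(Theorem 6.1). If $X$ has Picard number one, both results apply with $\gamma=\Cliff(C)+2$, and $N_{\gamma m-2}$ fails for every $m$. In index one, $\gamma=\lfloor(g+3)/2\rfloor$. For instance, on every such threefold of genus $12$ the bundle $L^{\otimes m}$ satisfies $N_{7m-32}$, and for large $m$ it satisfies $N_p$ exactly when $p\le7m-3$.

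One would like to know that, in Picard number one, the value $\gamma m-3$ is correct for all $m$. We do not prove this. The threshold for $m$ in Theorem 6.1 is not effective, and below it our bounds differ by $4\gamma+1$. The explicit bound exceeds $m+1$ once $m\ge9$, and once $m\geq 6$ if $\gamma\geq7$. We do not treat the higher dimensional Fano varieties considered in [GP].

The proof passes from $L^{\otimes(m-1)}$ to $L^{\otimes m}$ by multiplying by the equation of $S$, and gains $\gamma$ linear steps each time. This way of counting is suggested by Green's hyperplane restriction theorem [Gr]. The vanishing theorems themselves are stated in Sections 4 and 5.

\section{Syzygies of weight one on K3 surfaces}

For a globally generated vector bundle $G$, let $M_G$ be the kernel of $H^0(G)\otimes\OO\to G$. If $G$ is a line bundle, there are exact sequences
\begin{equation}\tag{2.0.1}
0\to\W^aM_G\to\W^aH^0(G)\otimes\OO\to\W^{a-1}M_G\otimes G\to0 .
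\end{equation}
A line bundle is $k$-very ample if its sections separate every subscheme of length $k+1$. In this section $S$ is any projective K3 surface, and we prove the following auxiliary result.

\begin{proposition}
Let $B$ be very ample and $(n-1)$-very ample. Let $P$ be a nontrivial globally generated line bundle, and put $G=B^{\otimes2}\otimes P$. Then $H^1(\W^nM_G\otimes B)=0$.
\end{proposition}

The models for this statement are the theorems of Ein and Lazarsfeld [EL2] and Rathmann [R] on curves, and Agostini's asymptotic theorem on surfaces for small $n$ [Ag].

Let $\pi:S^{[n]}\to S^{(n)}$ be the Hilbert--Chow morphism and $\Delta$ its exceptional divisor. We write $B^{[n]}$ for the tautological bundle of rank $n$. We write $B_n$ for the line bundle induced by $B^{\boxtimes n}$ on $S^{(n)}$ or on $S^{[n]}$. Thus $\det B^{[n]}=B_n\otimes\det\OO^{[n]}$ and $(\det\OO^{[n]})^{\otimes2}=\OO(-\Delta)$. We use four known facts.

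\smallskip
(a) ([V1], [Ag].) The group $H^1(\W^nM_G\otimes B)$ is the cokernel of
\[
H^0(B)\otimes H^0(\det G^{[n]})\to H^0(B^{[n]}\otimes\det G^{[n]}).
\]

(b) ([H, Theorem 2.1]; see [S1] for arbitrary surfaces.) Let $U=\operatorname{Spec}A$ be open in $S$, and let $A_{(n)}\subset A^{\otimes n}$ be the ring of symmetric tensors. Then $(\OO^{[n]})^{\otimes k}$ has no higher cohomology on $U^{[n]}$, and its sections are generated over $A_{(n)}$ by the image of $A^{\otimes k}$.

(c) ([Ve].) On an irreducible hyperk\"ahler manifold of dimension $2n$, such as $S^{[n]}$, the inverse of a nontrivial effective line bundle has no cohomology in degrees less than $n$.

(d) ([Br].) The subschemes of length $k\geq1$ supported at a given point form a variety of dimension $k-1$.
\smallskip

The next lemma is related to the filtrations studied by Scala [S2].

\begin{lemma}
For $i\ge1$, the sheaf $\pi_*\Sym^iB^{[n]}$ has a filtration with quotients
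\[
\alpha_*\bigl(\pi_*\mathcal J_l\boxtimes\OO_{S^{(n-l)}}\bigr),\qquad
\mathcal J_l=\Sym^{i-l}B^{[l]}\otimes B_l(-\Delta),\qquad 1\le l\le\min(i,n),
\]
where $\alpha:S^{(l)}\times S^{(n-l)}\to S^{(n)}$ is addition.
\end{lemma}

\begin{proof}
Work over an affine $U=\operatorname{Spec}A$ on which $B$ is trivial. The construction will not depend on the trivialization, so it glues. Pull back to ordered tuples $(x_1,\dots,x_n)$ of distinct points. A section of $\Sym^iB^{[n]}$ becomes a form of degree $i$ in $t_1,\dots,t_n$, where $t_k$ generates $B$ at $x_k$. By (b), the module $\Pi_n$ of sections is generated over $A_{(n)}$ by products of $i$ forms $\tau(f)=\sum_kf(x_k)t_k$, with $f\in A$.

Let $\Pi_n^l$ consist of the sections in which every monomial involves at least $l$ of the $t_k$. By symmetry, setting $t_{l+1}=\dots=t_n=0$ gives an injection
\begin{equation}\tag{2.2.1}
\Pi_n^l/\Pi_n^{l+1}\to\Pi_l^l\otimes A_{(n-l)} .
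\end{equation}

We identify $\Pi_l^l$. The determinant of the multiplication $B^{[l]}\otimes\OO^{[l]}\to B^{[l]}$ is a map $B_l(-\Delta)\to\Sym^lB^{[l]}$. It sends $(f_1\wedge\dots\wedge f_l)\otimes(g_1\wedge\dots\wedge g_l)$ to
\[
\det\bigl(\tau(f_ag_b)\bigr)=\det\bigl(f_a(x_k)\bigr)\det\bigl(g_b(x_k)\bigr)\,t_1\cdots t_l .
\]
It is nonzero at curvilinear schemes, since these are Gorenstein. So the divisor it defines on the smooth variety $\operatorname{Spec}\Sym B^{[l]}$ has no component over $\Delta$, and away from $\Delta$ it is $t_1\cdots t_l=0$. Hence $\Pi_l^l=H^0(U^{[l]},\mathcal J_l)$.

Over $U$ the bundle $\mathcal J_l$ is a summand of a tensor power of $\OO^{[l]}$. Also, alternating tensors form an $A_{(l)}$-module. So by (b) the vector space $\Pi_l^l$ is spanned by the products
\[
\tau(h_1)\cdots\tau(h_{i-l})\det\bigl(\tau(f_ag_b)\bigr).
\]
The same expressions in $n$ points lie in $\Pi_n^l$, by the Cauchy--Binet formula. Thus the image of (2.2.1) is an $A_{(n)}$-module containing $\Pi_l^l\otimes1$. Rings of symmetric tensors are generated by power sums, so $A_{(n)}$ and $A_{(l)}\otimes1$ generate $A_{(l)}\otimes A_{(n-l)}$. Therefore (2.2.1) is onto.
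\end{proof}

\begin{lemma}
Put $\mathcal P_l=P_l^{-1}(-\Delta)$. Then $H^j(S^{[l]},(B^{[l]})^{\otimes t}\otimes\mathcal P_l)=0$ for $j<l-t$.
\end{lemma}

\begin{proof}
The case $t=0$ is (c). Let $Y\subset S$ be finite and $U=S\setminus Y$. We first show, by induction on $l$, that
\begin{equation}\tag{2.3.1}
H^j(U^{[l]},\mathcal P_l)=0\quad\text{for }j<l .
\end{equation}
Stratify $S^{[l]}\setminus U^{[l]}$ by the lengths at the points of $Y$. Consider a stratum $T$ on which the nonzero lengths are $k_1,\dots,k_r$, and put $l'=l-\sum k_a$. Along $T$, union of subschemes identifies $S^{[l]}$ \'etale locally with $\prod S^{[k_a]}\times S^{[l']}$. It identifies $\mathcal P_l$ with an exterior product, and $T$ with the product of $U^{[l']}$ and $r$ punctual loci. By (d), these loci have codimensions $k_a+1$. Excision, the K\"unneth formula, depth and induction give
\begin{equation}\tag{2.3.2}
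H^j_T(\mathcal P_l)=0\quad\text{for }j<\textstyle\sum(k_a+1)+l'=l+r .
\end{equation}
Since $r\ge1$, this and (c) prove (2.3.1).

Now let $t\geq1$, and let $\Xi\subset S^t\times S^{[l]}$ be the $t$-fold fiber product of the universal family over $S^{[l]}$. It is finite and flat over $S^{[l]}$, hence Cohen--Macaulay. Let $f:\Xi\to S^t$ be the projection. The groups in the statement are the hypercohomology groups of $\mathcal N=B^{\boxtimes t}\otimes Rf_*\mathcal P_l$.

Let $y\in S^t$ have $r$ distinct coordinates, and let $Y$ be the set of them. Stratify $f^{-1}(y)$ as above; all $r$ lengths are now positive. The same product decomposition holds, with each $S^{[k_a]}$ replaced by a finite flat cover. So (2.3.2) holds for these strata too, and $H^j_y(\mathcal N)=0$ for $j<l+r$.

Put $\mathcal D=R\mathcal Hom(\mathcal N,\OO[2t])$. By local duality, $\mathcal H^{-j}(\mathcal D)$ is supported where $r\le j-l$. Its support therefore has dimension at most $2\min(t,j-l)\le t+j-l$. Thus $H^{j-d}(\mathcal H^{-j}(\mathcal D))=0$ for all $j$ if $d<l-t$. For such $d$, Serre duality gives $H^d(\mathcal N)^*=H^{-d}(\mathcal D)=0$.
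\end{proof}

\begin{proof}[Proof (of Proposition 2.1)]
Put $Q=B^{[n]}$ and $D=B\otimes P$. We claim that
\begin{equation}\tag{2.1.1}
H^j(\Sym^iQ\otimes D_n^{-1})=0\quad\text{for }j<2n-i .
\end{equation}
The cohomology of $D_k^{-1}$ on $S^{(k)}$ lies in degree $2k$. By (b) we may compute on $S^{(n)}$, and the case $i=0$ follows. For $i\geq1$ we use Lemma 2.2. We have $\mathcal J_l\otimes D_l^{-1}=\Sym^{i-l}B^{[l]}\otimes\mathcal P_l$. By Lemma 2.3, the $l$-th quotient has no cohomology below degree $(2l-i)+2(n-l)=2n-i$. This proves (2.1.1).

By Serre duality, $H^{i+1}((\Sym^iQ)^*\otimes D_n)=0$ for all $i\geq0$. The map $H^0(B)\otimes\OO\to Q$ is onto; let $\mathcal K$ be its kernel. The Buchsbaum--Rim complex is a left resolution of $\mathcal K\otimes\det Q$ whose $i$-th term is $\W^{n+1+i}H^0(B)\otimes(\Sym^iQ)^*$. Since $\det G^{[n]}=\det Q\otimes D_n$, we get $H^1(\mathcal K\otimes\det G^{[n]})=0$. Now apply (a).
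\end{proof}

\section{General lemmas}

Here we collect the tools that carry vanishings from a surface to a threefold. Let $X$ be a smooth projective threefold and $L$ a very ample line bundle, and write $F(b)=F\otimes L^{\otimes b}$. We assume that $H^1(\OO_X(b))=H^2(\OO_X(b))=0$ for all $b$. This holds if $L=-K_X$, by Kodaira vanishing. Let $S\in|L|$ be smooth, with equation $s$. Put
\[
V_m=H^0(\OO_X(m)),\quad A_m=H^0(\OO_S(m)),\quad M_m=M_{\OO_X(m)},\quad\Mb_m=M_{\OO_S(m)} .
\]
Then $A_m=V_m/sV_{m-1}$, and a splitting of $V_m\to A_m$ gives
\begin{equation}\tag{3.0.1}
M_m|_S\cong(sV_{m-1}\otimes\OO_S)\oplus\Mb_m .
\end{equation}
For $m\geq1$, multiplication by $s$ gives an exact sequence of vector bundles
\[
0\to M_{m-1}\to M_m\to F_m\to0,\qquad F_m=\ker\bigl(A_m\otimes\OO_X\to\OO_S(m)\bigr).
\]
So $E=\W^nM_m$ has an increasing filtration by subbundles $E_a$. Here $E_a$ is the image of $\W^{n-a}M_{m-1}\otimes\W^aM_m$, with $E_a=E$ for $a\geq n$, and
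\[
E_a/E_{a-1}=\W^{n-a}M_{m-1}\otimes\W^aF_m .
\]

\begin{lemma}
Let $m,\kappa\ge1$ and $n,b\ge0$. Assume that
\begin{enumerate}
\item $H^1(\W^u\Mb_{m-1}\otimes\W^v\Mb_m(k))=0$ for $u+v<n$ and $k=m+b,\ m+b+1$;
\item $H^1(\W^a\Mb_m(b+1))=0$ for $a<\kappa$;
\item $H^2(\W^{n'}M_{m-1}(b+1))=0$ for $n'\le n$.
\end{enumerate}
Then the natural maps
\[
H^2\bigl((E_a/E_{a-1})(b)\bigr)\to H^2\bigl(\W^{n-a}M_{m-1}(b)\bigr)\otimes\W^aA_m
\]
are injective, and the map $H^2(E_{\kappa-1}(b))\to H^2(E(b))$ is zero.
\end{lemma}

\begin{proof}
Locally, $F_m$ is obtained from $A_m\otimes\OO_X$ by multiplying one basis vector by $s$. Hence there is an exact sequence
\[
0\to\W^aF_m\to\W^aA_m\otimes\OO_X\to\W^{a-1}\Mb_m(m)\to0 .
\]
Together with (1) and (3.0.1), it gives the injectivity, both for $b$ and for $b+1$. By (3) it follows that $H^2(E_{\kappa-1}(b+1))=0$. So the top connecting map is onto in the commutative square
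\[
\begin{matrix}
H^1(E_{\kappa-1}(b+1)|_S)&\longrightarrow&H^2(E_{\kappa-1}(b))\\
\downarrow&&\downarrow\\
H^1(E(b+1)|_S)&\longrightarrow&H^2(E(b)).
\end{matrix}
\]
The bundle $M_{m-1}|_S$ maps into the first summand of (3.0.1). Therefore $E_{\kappa-1}|_S\to E|_S$ factors through $\bigoplus_{a<\kappa}\W^{n-a}(sV_{m-1})\otimes\W^a\Mb_m$. By (2) the left vertical map is zero, and so the right one is zero.
\end{proof}

\begin{lemma}
Let $\sigma>0$ and $c$ be real numbers and let $b_0\ge0$. Assume that, for all $m\ge1$ and $b\ge b_0$ with $\sigma(m+b)\ge c$,
\begin{enumerate}
\item $H^1(\W^u\Mb_{m-1}\otimes\W^v\Mb_m(m+b))=0$ for $u+v+1\le\sigma(m+b)-c$;
\item $H^1(\W^a\Mb_m(b+1))=0$ for $a<\lceil\sigma\rceil$.
\end{enumerate}
Then $H^2(\W^nM_m(b))=0$ for $m\ge0$, $b\ge b_0$ and $0\le n\le\sigma(m+b)-c$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=0$ holds since $M_0=0$ and $H^2(\OO_X(b))=0$. For $m\ge1$ apply Lemma 3.1 with $\kappa=\lceil\sigma\rceil$. Its hypothesis (3) holds by induction. If $a\ge\kappa$, then $n-a\le\sigma(m-1+b)-c$, so $H^2((E_a/E_{a-1})(b))=0$, again by induction. Thus $H^2(E_{\kappa-1}(b))\to H^2(E(b))$ is both onto and zero.
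\end{proof}

The last lemma is needed only in Section 6.

\begin{lemma}
Let $\gamma\geq1$. Suppose that for all large $m$ we are given nonzero vector spaces $K_m$ and surjections $K_{m-1}\otimes\W^\gamma A_m\to K_m$, written $x\otimes w\mapsto x\cdot w$. Suppose that
\begin{equation}\tag{3.3.1}
\sum_{i=0}^{\gamma}(-1)^i\,x\cdot(u_0\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_\gamma)\cdot(hu_i\wedge v)=0
\end{equation}
for all $x\in K_{m-1}$, $u_i\in A_m$, $h\in A_1$ and $v\in\W^{\gamma-1}A_{m+1}$. Then for each large $m$ there is a subscheme $Z\subset S$ of length $\gamma$ with the following property: every $w\in\W^\gamma A_m$ with $K_{m-1}\cdot w=0$ restricts to zero in $\W^\gamma H^0(\OO_Z(m))$.
\end{lemma}

\begin{proof}
Put $\Lambda_m=\W^\gamma A_m$. Let $\Theta\subset A_1^{\otimes\gamma}$ be the span of the tensors $h^{\otimes\gamma}$. It is a base point free subsystem of an ample linear system on $S^\gamma$. Hence $\bigoplus A_m^{\otimes\gamma}$ and its submodule $\bigoplus\Lambda_m$ are finitely generated over $\Sym\Theta$. Fix $m\geq\gamma$ so large that $\Lambda_{m+i}=\Theta^i\Lambda_m$ for all $i\ge0$, that $\Sym^jA_1\to A_j$ is onto for $j\geq m$, and that $S$ is cut out by forms of degree $m$.

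By (3.3.1), the bilinear map $(w,w')\mapsto x\cdot w\cdot(h^{\otimes\gamma}w')$ on $\Lambda_j\times\Lambda_j$, for $j\geq m$, kills the image of $\W^{\gamma+1}A_j\otimes\W^{\gamma-1}A_j$. The quotient of $\Lambda_j\otimes\Lambda_j$ by this image is the degree two part of the Pl\"ucker algebra, which is commutative. Therefore
\begin{equation}\tag{3.3.2}
x\cdot w\cdot(\theta w')=x\cdot w'\cdot(\theta w)\qquad(w,w'\in\Lambda_j,\ \theta\in\Theta).
\end{equation}

We claim that, for $w_i\in\Lambda_m$ and $\theta_{ik}\in\Theta$, the product
\[
x\cdot w_0\cdot(\theta_{11}w_1)\cdot(\theta_{21}\theta_{22}w_2)\cdots(\theta_{r1}\cdots\theta_{rr}w_r)
\]
is symmetric in the $w$'s and, separately, in the $\theta$'s. For $r=1$ this is (3.3.2). Let $r\ge2$. By induction we may permute the $w$'s and the $\theta$'s that occur before the last factor. We may also permute the $\theta$'s within the last factor. By (3.3.2), we may interchange $w_{r-1}$ with $w_r$ and, at the same time, $\theta_{r-1,k}$ with $\theta_{rk}$ for all $k<r$. Conjugation by this interchange turns the transpositions $(w_{r-2}\,w_{r-1})$ and $(\theta_{r1}\,\theta_{rr})$ into $(w_{r-2}\,w_r)$ and $(\theta_{r-1,1}\,\theta_{rr})$. This proves the claim.

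Let $\mathcal R$ be the bigraded polynomial ring $\Sym\Lambda_m\otimes\Sym\Theta$. We have obtained surjections
\[
K_{m-1}\otimes\mathcal R_{r+1,\;r(r+1)/2}\to K_{m+r}\qquad(r\geq0).
\]
Let $\mathfrak a$ be the ideal generated by the elements of bidegrees $(1,0)$ and $(2,1)$ that annihilate $K_{m-1}$. Each surjection kills $K_{m-1}\otimes\mathfrak a$, because a generator can be moved to the first one or two factors. Since $K_{m+r}\ne0$ for all $r$, the Nullstellensatz gives a zero $(\omega,\zeta)$ of $\mathfrak a$ with $0\ne\omega\in\Lambda_m^*$ and $0\ne\zeta\in\Theta^*$.

The ideal $\mathfrak a$ contains $\Lambda_m\cdot\ker(\Theta\otimes\Lambda_m\to\Lambda_{m+1})$. So $\zeta\otimes\omega$ descends to a nonzero $\omega'\in\Lambda_{m+1}^*$, and (3.3.1) gives
\[
\sum_i(-1)^i\,\omega(u_0\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_\gamma)\,\omega'(hu_i\wedge v)=0 .
\]
Choose $h$ with $\zeta(h^{\otimes\gamma})\ne0$ and let $v$ run through $\W^{\gamma-1}(hA_m)$. We get the Pl\"ucker relations for $\omega$. Thus $\omega$ is the determinant of a quotient $A_m/I$ of dimension $\gamma$.

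Next let $h$ and $v$ be arbitrary, and take $u_0\in I$. We find that contraction of $\omega'$ with any element of $A_1I$ is zero. Hence $\dim A_{m+1}/A_1I\ge\gamma$. Since $m\ge\gamma$, Macaulay's bound and Gotzmann's persistence theorem [Go] show that the preimage of $I$ in $\Sym^mA_1$ generates an ideal of codimension $\gamma$ in every degree $\geq m$. It defines a subscheme $Z\subset S$ of length $\gamma$, and $A_m/I=H^0(\OO_Z(m))$. This $Z$ has the required property, since $\omega$ vanishes on $\mathfrak a_{1,0}$.
\end{proof}

\section{Vanishing theorems on K3 surfaces}

In this section $S$ is a K3 surface and $L$ is a very ample line bundle on it satisfying $(*)$. As before, $\Mb_j=M_{L^{\otimes j}}$. The next theorem is a counterpart, for exterior powers, of [GP, Theorem 4.6], which requires $u+v\le k+1$.

\begin{theorem}
For all $j,j'\ge1$ and $u,v\ge0$ with $u+v\le\gamma(k-4)-3$,
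\[
H^1\bigl(\W^u\Mb_j\otimes\W^v\Mb_{j'}(k)\bigr)=0 .
\]
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}
We have $L^2\ge2\gamma$, and $L^{\otimes e}$ is $(\gamma e-2)$-very ample for all $e\ge1$.
\end{lemma}

\begin{proof}
Since $\Cliff(C)\le(g-1)/2$, we have $L^2\ge4\gamma-8$. Together with $g\ge4$, this gives $L^2\ge2\gamma$. Hence $e^2L^2\ge4(\gamma e-2)$ for all $e\geq1$.

We use Knutsen's criterion [K, Theorem 1.1]. If $B$ is nef and big with $B^2\ge4k$, and $B$ is not $k$-very ample, then there is an effective divisor $D\neq0$ with
\begin{equation}\tag{4.2.1}
2D^2\le B\cdot D\le D^2+k+1\le2k+2 .
\end{equation}
Suppose that such a $D$ exists for $B=L^{\otimes e}$ and $k=\gamma e-2$. Put $x=L\cdot D$ and $y=D^2$. Then $y\ge e(x-\gamma)+1$ and $x\le2\gamma-2/e<L^2$. If $y<0$, then $x<\gamma$ and $D$ has a smooth rational component, contrary to $(*)$. So $y\ge0$.

We check that the even integer $(L-D)^2=L^2-2x+y$ is nonnegative. This is clear if $x<\gamma$. If $x\ge\gamma$ and $e\ge2$, it is at least $L^2-2\gamma+1$. If $e=1$, it is at least $L^2-3\gamma+3\ge-1$, by averaging the two lower bounds for $L^2$.

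Riemann--Roch now gives $h^0(D)\ge y/2+2$ and $h^0(L-D)\ge2$. Both spaces of sections restrict injectively to $C$. So $\OO_C(D)$ contributes to the Clifford index, and $\gamma-2\le x-y-2$. Then $y\ge e(x-\gamma)+1\ge ey+1$, which is absurd.
\end{proof}

Let $\mu(F)=c_1(F)\cdot L/\operatorname{rk}F$. The bundle $\Mb_j$ is stable [Ca, Theorem 1]. Its rank is $j^2(g-1)+1$, so $\mu(\Mb_j)>-2/j$. Tensor products and exterior powers of semistable bundles are semistable. A semistable bundle of positive slope has $H^2=0$. Call a vector bundle $F$ \emph{good} if it is semistable, $\mu(F)>2$ and $H^1(F)=0$. We disregard exterior powers that are zero.

\begin{lemma}
Let $F$ be good and $e\geq1$.
\begin{enumerate}
\item $F(1)$ is good.
\item If $j>2e$ and $a<\gamma e$, then $\W^a\Mb_j(e)$ and $F\otimes\W^a\Mb_j(e+1)$ are good.
\item If $1\leq j\le e+1$ and $u\le\gamma e-2$, then $\W^u\Mb_j(e+2)$ is good, of slope at least $2\gamma$, and $F\otimes\W^u\Mb_j(e+2)$ is good. If also $\mu(F)\ge2\gamma$, then $F\otimes\W^u\Mb_j(e+1)$ is good.
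\end{enumerate}
\end{lemma}

\begin{proof}
The conditions on slopes follow from the inequality $\mu(\W^a\Mb_j(k))\ge2\gamma k-2a/j$, valid for $k\ge0$. It remains to check the vanishing of $H^1$.

(1) Tensor the sequence defining $\Mb_1$ with $F$, and note that $\mu(F\otimes\Mb_1)>0$.

(2) The first assertion follows from Lemma 4.2 and Proposition 2.1 with $B=L^{\otimes e}$. For the second we use Butler's theorem [Bu]. On a smooth curve of genus $g$, a bundle $G$ with minimal slope $\mu^-(G)\ge2g$ is globally generated, and $\mu^-(M_G)\ge-2$.

Put $G=\W^a\Mb_j(e+1)$, and let $C'\in|L|$ be smooth. The bundle $\Mb_j|_{C'}$ is the sum of $M_{K_{C'}^{\otimes j}}$ and a trivial bundle. Since $\gamma\leq g-1$,
\[
\mu^-(G|_{C'})\ge(e+1)(2g-2)-2a\ge2g .
\]
Since $H^1(G(-1))=0$, all sections of $G|_{C'}$ lift to $S$. Every point of $S$ lies on such a curve, so $G$ is globally generated. Moreover $M_G|_{C'}$ is the sum of $M_{G|_{C'}}$ and a trivial bundle. Restricting to a general $C'$, we see that every torsion free quotient of $M_G$ has slope at least $-2$. Hence $H^2(F\otimes M_G)^*=\operatorname{Hom}(M_G,F^*)=0$, and so $H^1(F\otimes G)=0$.

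(3) Let $F'$ be $F$ or $\OO_S$, and let $k\ge j$. Then $H^1(F'(k-j))=0$. By (2.0.1), the group $H^1(F'\otimes\W^u\Mb_j(k))$ injects into $H^2(F'\otimes\W^{u+1}\Mb_j(k-j))$. The last bundle has slope greater than $\mu(F')+2\gamma(k-j-e/j)$. All three assertions now follow from
\[
e+2-j-\frac ej=\frac{(e+1-j)(j-1)+1}{j}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem 4.1)]
Put $e=\lceil(u+2)/\gamma\rceil$ and $f=\lceil(v+2)/\gamma\rceil$. Then $\gamma(e+f)\le u+v+2\gamma+2<\gamma(k-2)$, so $e+f+3\le k$. By Lemma 4.3(1), it suffices to show that $\W^u\Mb_j\otimes\W^v\Mb_{j'}(e+f+3)$ is good.

Suppose that $j\ge e+2$. We claim that $\W^u\Mb_j(e+1)$ is good, and that $F\otimes\W^u\Mb_j(e+2)$ is good whenever $F$ is. For $e=1$ this follows from parts (1) and (2) of Lemma 4.3. For $e\ge2$ put $e'=\lceil e/2\rceil$ and $e''=\lfloor e/2\rfloor$, so that $j>2e'\ge2e''$. Write $u=a'+a''$ with $0\leq a'<\gamma e'$ and $0\leq a''<\gamma e''$. Then $\W^u\Mb_j$ is a summand of $\W^{a'}\Mb_j\otimes\W^{a''}\Mb_j$. Two applications of part (2) prove the claim.

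The same claim holds for the second factor if $j'\ge f+2$. Combined with part (3), it shows that tensoring with $\W^v\Mb_{j'}(f+2)$ preserves good bundles, for every $j'$. This proves the theorem if $j\ge e+2$, and by symmetry if $j'\ge f+2$. In the remaining case, apply the last assertion of part (3) with $F=\W^v\Mb_{j'}(f+2)$.
\end{proof}

Under a stronger hypothesis the coefficient $\gamma$ can be raised, at the cost of an unspecified constant.

\begin{lemma}
Assume that $S$ contains no curve of degree at most $\gamma$, and put $\sigma=\gamma+\frac12$. There is a constant $c_1$ such that, for all $r\geq1$ and all $j_i,u_i\ge0$,
\[
H^1\bigl(\W^{u_1}\Mb_{j_1}\otimes\dots\otimes\W^{u_r}\Mb_{j_r}(k)\bigr)=0
\quad\text{for }k\ge(u_1+\dots+u_r)/\sigma+rc_1 .
\]
\end{lemma}

\begin{proof}
A $k$-regular bundle on $S$ is the cokernel of a map from a sum of copies of $\OO_S(-k-1)$ to a sum of copies of $\OO_S(-k)$. Since $S$ is a surface, it follows that Castelnuovo--Mumford regularity is subadditive under tensor products of bundles. So it suffices to bound the regularity of $\W^u\Mb_j$ by $u/\sigma+c_1$.

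Let $e$ be large and odd, and put $a=\sigma(e+1)$. Then $L^{\otimes e}$ is $(a-1)$-very ample. Otherwise there is a divisor $D$ as in (4.2.1). Its degree is bounded independently of $e$, so $D^2$ is bounded above by the Hodge index theorem. Then $L\cdot D\le(D^2+a)/e<\gamma+1$, a contradiction.

Fix such an $e$. For $j>2e$ and $a'\le a$, the bundle $\W^{a'}\Mb_j$ is $(e+1)$-regular. Indeed, $H^1(\W^{a'}\Mb_j(e))=0$ by Proposition 2.1, and $\W^{a'}\Mb_j(e-1)$ has positive slope. Now $\W^u\Mb_j$ is a summand of a product of $\lfloor u/a\rfloor+1$ such bundles, so its regularity is at most $u/\sigma+e+1$. For $j\le2e$ there are only finitely many nonzero bundles $\W^u\Mb_j$.
\end{proof}

\section{Higher syzygies of Fano threefolds}

From now on $X$ is a smooth Fano threefold, $L=-K_X$ is very ample, and the notation is that of Section 3.

\begin{theorem}
Assume $(*)$. Then $H^2(\W^nM_m(b))=0$ for all $m,b\ge0$ and $0\le n\le\gamma(m+b-4)-2$.
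\end{theorem}

\begin{proof}
Apply Lemma 3.2 with $\sigma=\gamma$, $c=4\gamma+2$ and $b_0=0$. Its hypothesis (1) is Theorem 4.1; for $m=1$ only $u=0$ occurs. For $m\ge3$, hypothesis (2) follows from parts (1) and (2) of Lemma 4.3 with $e=1$. For $m\le2$, the inequality $\gamma(m+b)\ge c$ forces $b+1\ge4$, and we use parts (1) and (3) with $e=2$.
\end{proof}

\begin{theorem}
Assume $(*)$. Then $L^{\otimes m}$ satisfies $N_p$ for $0\le p\le\gamma(m-4)-4$.
\end{theorem}

\begin{proof}
By [GL1], $N_p$ holds if $H^1(\W^iM_m(qm))=0$ for $1\le i\le p+1$ and $q\ge1$. By (2.0.1), this group injects into $H^2(\W^{i+1}M_m((q-1)m))$. So $N_p$ follows from
\begin{equation}\tag{5.2.1}
H^2(\W^nM_m(b))=0\quad\text{for }n\le p+2,\ b\ge0 ,
\end{equation}
which is given by Theorem 5.1.
\end{proof}

In Picard number one the hypotheses hold with the largest possible $\gamma$. Elliptic curves then give an upper bound, as plane cubics do for Veronese varieties (see [OP] and [EGHP]).

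\begin{proposition}
Let $X$ have Picard number one and $g\ge4$. Let $S$ be very general, and put $\gamma=\Cliff(C)+2$. Then $S$ contains no curve of degree at most $\gamma$, so $(*)$ holds. For every $m\ge1$, the bundle $L^{\otimes m}$ fails $N_{\gamma m-2}$.
\end{proposition}

\begin{proof}
Write $L=H^{\otimes i}$, where $H$ generates $\operatorname{Pic}X$. By the Noether--Lefschetz theorem [Mo], $H$ also generates $\operatorname{Pic}S$. By [GL2], $\Cliff(C)$ is either $\lfloor(g-1)/2\rfloor$ or is computed by the restriction of a line bundle on $S$. Hence
\[
\gamma=\lfloor(g+3)/2\rfloor\ \text{ if }i=1,\qquad\gamma=i(i-1)H^3\ \text{ if }i\ge2 .
\]
Every curve on $S$ has degree at least $i^2H^3$, which exceeds $\gamma$.

Next, $X$ contains a smooth elliptic curve $\Gamma$ of degree $\gamma$ such that the base locus of $|L\otimes I_\Gamma|$ has dimension one. For $i=1$, such a curve exists on every $X$ by [CFK]. It lies on at least two members of $|L|$, and all members are integral. For $i\ge2$ the bundle $H$ is globally generated, since $L$ is very ample [I]. We then intersect general members of $|H|$ and $|H^{\otimes(i-1)}|$.

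In the embedding by $L^{\otimes m}$, the span of $\Gamma$ has dimension at most $\gamma m-1$ and meets $X$ in dimension one. A general hyperplane in this span meets $X$ in a finite scheme of length at least $\gamma m$. But if $N_p$ holds with $p\geq1$, then a finite intersection of $X$ with a linear space of dimension $d\le p$ has length at most $d+1$ [EGHP, Theorem 1.1]. So $N_{\gamma m-2}$ fails.
\end{proof}

\section{The optimal bound for large powers}

We now remove the additive loss in Theorem 5.2.

\begin{theorem}
Assume $(*)$, and assume that $S$ contains no curve of degree at most $\gamma$. Then $L^{\otimes m}$ satisfies $N_{\gamma m-3}$ for all large $m$.
\end{theorem}

\begin{proof}
We verify (5.2.1) for $n<\gamma m$.

\smallskip
\emph{Step 1: positive twists.} Apply Lemma 3.2 with $\sigma=\gamma+\frac12$, $b_0=1$ and $c$ large. Hypothesis (1) follows from Lemma 4.4. For $m\ge5$, hypothesis (2) follows from parts (1) and (2) of Lemma 4.3 with $e=2$. For $m\le4$ it follows from Serre vanishing, since $b$ is then large. Thus
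\begin{equation}\tag{6.1.1}
H^2(\W^nM_m(b))=0\quad\text{for }b\ge1,\ n\le\sigma(m+b)-c .
\end{equation}
From now on $m$ is large. Then (6.1.1) settles all $b\ge1$, and only $b=0$ remains.

We record a second consequence of Lemma 4.4. Let $\mathcal G$ be a tensor product of at most three bundles $\W^uM_j$, with total exponent at most $\gamma(m+1)$. By (3.0.1), $H^1(\mathcal G(k)|_S)=0$ for $k\ge m$. Serre vanishing and descending induction give
\begin{equation}\tag{6.1.2}
H^2(\mathcal G(k))=0\quad\text{for }k\ge m .
\end{equation}

\emph{Step 2: the loss becomes constant.} By Lemmas 4.3 and 4.4 and by (6.1.1), Lemma 3.1 applies with $b=0$, $\kappa=\gamma$ and any $n\le\gamma m$. Let $\nu_m$ be the largest integer $\nu\le\gamma m$ such that $H^2(\W^nM_m)=0$ for all $n<\nu$. Lemma 3.1 gives $\nu_m\ge\nu_{m-1}+\gamma$. Hence $\nu_m=\gamma m-\delta$ for all large $m$, with a constant $\delta\ge0$.

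We must show that $\delta=0$. Suppose that $\delta>0$, and put
\[
G_m=\W^{\gamma m-\delta}M_m,\qquad K_m=H^2(G_m)\ne0 .
\]

\emph{Step 3: a multiplication.} For $\ell\in V_1$, let $\ell_*$ denote the map on exterior powers induced by multiplication by $\ell$. The map $x\otimes w\mapsto\ell_*x\wedge w$ induces
\[
\varphi_\ell:H^2(G_{m-1}\otimes\W^\gamma M_m)\to K_m .
\]
This is a homogeneous polynomial in $\ell$ of degree $d=\gamma(m-1)-\delta$. By (2.0.1) and (6.1.2), the natural map
\[
\rho:H^2(G_{m-1}\otimes\W^\gamma M_m)\to K_{m-1}\otimes\W^\gamma V_m
\]
is onto.

By semicontinuity, Lemma 3.1 applies to the filtration $E_a$ of $E=G_m$ defined by any $\ell$ in a Zariski open neighbourhood of $s$. For such $\ell$, the map $\varphi_\ell$ factors through $H^2(E_\gamma)$. The map
\[
H^2(E_\gamma)\to K_{m-1}\otimes\W^\gamma(V_m/\ell V_{m-1})
\]
is onto, because $\rho$ is. By Lemma 3.1, its kernel is the image of $H^2(E_{\gamma-1})$, which maps to zero in $K_m$. The same lemma and the definition of $\nu_{m-1}$ give $H^2(E/E_\gamma)=0$. We obtain a surjection
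\[
K_{m-1}\otimes\W^\gamma(V_m/\ell V_{m-1})\to K_m
\]
through which $\varphi_\ell$ factors.

By density, $\varphi_\ell=\beta_\ell\circ\rho$ for every $\ell\in V_1$. The map $\beta_\ell:K_{m-1}\otimes\W^\gamma V_m\to K_m$ is homogeneous of degree $d$ in $\ell$, and
\begin{equation}\tag{6.1.3}
\beta_\ell\text{ vanishes on }K_{m-1}\otimes\bigl(\ell V_{m-1}\wedge\W^{\gamma-1}V_m\bigr).
\end{equation}
In particular, $\beta_s$ is a surjection $K_{m-1}\otimes\W^\gamma A_m\to K_m$. We write it as $x\otimes w\mapsto x\cdot w$.

\smallskip
\emph{Step 4: relation \textup{(3.3.1)}.} Let $\mathcal G=G_{m-1}\otimes\W^{\gamma+1}M_m\otimes\W^{\gamma-1}M_{m+1}$. For $\ell,\ell'\in V_1$ consider the map
\[
\mathcal G\to G_{m+1},\qquad x\otimes u\otimes v\mapsto(\ell\ell')_*x\wedge\ell'_*u\wedge v .
\]
Its image lies in the step $E_{\gamma-1}$ of the filtration of $G_{m+1}$ defined by $\ell'$. So it induces zero on $H^2$ for general $\ell'$, and hence for all $\ell$ and $\ell'$.

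Take $\ell=s-\epsilon h$ and $\ell'=s+\epsilon h$ with $h\in V_1$. Then $\ell\ell'\equiv s^2$ modulo $\epsilon^2$. The coefficient of $\epsilon$ shows that, for $u=u_0\wedge\dots\wedge u_\gamma$, the map
\[
x\otimes u\otimes v\mapsto\sum_i(-1)^i\,s_*\bigl(s_*x\wedge u_0\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_\gamma\bigr)\wedge hu_i\wedge v
\]
also induces zero on $H^2$. Use $\varphi_s=\beta_s\circ\rho$ for $m$ and for $m+1$. The induced map is then the composite of
\[
H^2(\mathcal G)\to K_{m-1}\otimes\W^{\gamma+1}V_m\otimes\W^{\gamma-1}V_{m+1}
\]
with the left side of (3.3.1). This first map is onto, by two applications of (2.0.1) and (6.1.2). Hence (3.3.1) holds.

\smallskip
\emph{Step 5: the contradiction.} Let $Z\subset S$ be the subscheme of length $\gamma$ given by Lemma 3.3. Choose $h\in V_1$ that vanishes at no point of $Z$. By Lemma 4.2, the images of
\[
h^mV_0\subset h^{m-1}V_1\subset h^{m-2}V_2
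\]
in $H^0(\OO_Z(m))$ have dimensions $1$, at least $\gamma-1$, and $\gamma$. So there is an element
\[
w=h^{j_1}f_1\wedge\dots\wedge h^{j_\gamma}f_\gamma\in\W^\gamma V_m
\]
whose restriction to $Z$ is nonzero, with
\[
\textstyle\sum j_i=m+(\gamma-2)(m-1)+(m-2)=\gamma(m-1)>d .
\]
Let $x\in K_{m-1}$. The polynomial $\epsilon\mapsto\beta_{h+\epsilon s}(x\otimes w)$ has degree at most $d$. By (6.1.3), we may replace $h$ by $-\epsilon s$ in $w$, so this polynomial is divisible by $\epsilon^{\sum j_i}$. It is therefore zero. Its coefficient of $\epsilon^d$ is $x\cdot w$. Thus $K_{m-1}\cdot w=0$, contrary to the choice of $Z$. Hence $\delta=0$.
\end{proof}

Theorems 5.2 and 6.1 and Proposition 5.3 together give the following.

\begin{corollary}
Let $X$ be a smooth Fano threefold of Picard number one, with $L=-K_X$ very ample of sectional genus $g\ge4$. Let $\gamma-2$ be the Clifford index of a general curve section. Let $p(m)$ be the largest $p$ such that $L^{\otimes m}$ satisfies $N_p$. Then
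\[
\gamma(m-4)-4\le p(m)\le\gamma m-3
\]
for all $m\ge1$, and $p(m)=\gamma m-3$ for all but finitely many $m$.
\end{corollary}

\end{document}
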